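# Minimax Weighted Expected Regret: A Short Proof of the Representation Theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Halpern and Leung characterized minimax weighted expected regret (MWER) by ten axioms on menu-dependent preferences. We give a short proof of their theorem. Mixing each of two menus with the ideal act of the other shows, in one step, that a comparison depends only on the two regret vectors and is unaffected by their common scale. The certainty equivalent of a regret vector is then sublinear, and the Hahn–Banach theorem supplies the probabilities together with their weights. The characterization of likelihood updating follows. We also show that the maximum in the definition of regret can be replaced by a supremum only if an axiom is adjusted.

## 1 Introduction

An agent who cares about regret judges an act by what else she could have done. So she has a preference order for each menu, and a representation theorem must explain how these orders fit together.

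Consider a farmer who must choose one of two crops for each of two fields, not knowing whether the season will be dry or wet. Table 1 gives her utilities. The *ideal* act of a menu gives its best outcome in every state, and need not be available.

| | first crop | second crop | ideal | regrets of the two crops |
|---|---|---|---|---|
| small field | (6, 0) | (0, 3) | (6, 3) | (0, 3), (6, 0) |
| large field | (15, 3) | (3, 9) | (15, 9) | (0, 6), (12, 0) |

Table 1: Utilities and regrets in the states (dry, wet).

The regrets in the second row are twice those in the first. Why should the farmer rank the crops in the same way for both fields? Mix each act in the first row with the ideal of the second, in proportions 2/3 and 1/3. Then mix each act in the second row with the ideal of the first, in proportions 1/3 and 2/3. Both operations produce the pair (9, 3), (5, 5). If mixing a whole menu with a fixed act preserves her ranking, then the two rankings must agree. We use this observation to prove the representation theorem of Halpern and Leung [5] for *minimax weighted expected regret* (MWER).

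The only earlier proof that we know of is in their full paper [6]. Following Stoye [8], it first reduces all menus to the menu of acts with nonpositive utility. It then constructs a functional on that menu and adapts the argument of Gilboa and Schmeidler [4] so as to do without certainty independence.

Our proof needs no such reference menu. The mixture above handles change of menu and change of scale together, whether or not utility is bounded. We therefore have an order on the whole cone of regret vectors from the start, and there is no functional to extend from a smaller domain. We also need no separate proof that the functional is continuous. The only results that we quote are the von Neumann–Morgenstern theorem and the finite-dimensional Hahn–Banach theorem.

Several ingredients are not new. The reduction of menu-dependent choice to regret vectors by mixing is due to Hayashi [7] and Stoye [8]; our Lemma 1 is a symmetric form of their idea. The route through certainty equivalents, homogeneity, and hedging is that of Gilboa and Schmeidler [4]. Our formula for the weights is the one in [6, Section A.3], and is the analogue of the maximal confidence function of Chateauneuf and Faro [2].

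Sections 2 and 3 give the definitions. Section 4 states and proves the representation theorem, and Section 5 deduces its dynamic version. Section 6 concludes.

## 2 Weighted Sets of Probabilities

Fix a finite set $S$ of states. We write $\mathbb R^S_+$ for the nonnegative vectors indexed by $S$, ordered coordinatewise, $\mathbf 1_E$ for the indicator of $E\subseteq S$, and $\mathbf 1$ for $\mathbf 1_S$. Probabilities on $S$ are viewed as vectors.

A *weighted set* $\mathcal P^+$ assigns a weight $\alpha_{\Pr}\in[0,1]$ to each member of a set $\mathcal P$ of probabilities, with some weight equal to 1. It determines the function

$$R_{\mathcal P^+}(x)=\sup_{\Pr\in\mathcal P}\alpha_{\Pr}\,(\Pr\cdot x),\qquad x\in\mathbb R^S_+ .$$

This function is monotone and *sublinear*, that is, subadditive and positively homogeneous. It is 1-Lipschitz in the maximum norm, and $R_{\mathcal P^+}(t\mathbf 1)=t$ for $t\ge0$.

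## 3 MWER

We work in the framework of Anscombe and Aumann [1]. Let $\Delta(Y)$ be the set of finitely supported lotteries on a set $Y$ of prizes. An *act* is a function $f:S\to\Delta(Y)$, and $l^*$ is the constant act with value $l$. Acts are mixed state by state, and $pM+(1-p)h$ denotes $\{pf+(1-p)h:f\in M\}$. A *utility* is a nonconstant function $U:Y\to\mathbb R$. We write $u(l)$ for its expectation under $l$, and $u(f)$ for the vector $(u(f(s)))_{s\in S}$.

As in [5], the *regret vector* of $f$ in a menu $M$ is given by

$$r_M(f)(s)=\max_{g\in M}u(g(s))-u(f(s)).$$

A *menu* is accordingly a nonempty set of acts, possibly infinite, that offers a best outcome in each state. (When we start from preferences, "best" refers to the ranking of constant acts. Section 4.3 treats sets without best outcomes.) An *ideal* of $M$ is an act $b$, not necessarily in $M$, with $u(b(s))=\max_{g\in M}u(g(s))$ for all $s$. Thus $r_M(f)=u(b)-u(f)$. We use the following observation repeatedly.

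> $(*)$ Adding a mixture of members of $M$ to $M$ leaves its ideals unchanged, and the regret vector of the mixture is the corresponding mixture of their regret vectors.

The MWER preferences determined by $U$ and $\mathcal P^+$ are defined, for $f,g\in M$, by

$$f\succeq^{U}_{M,\mathcal P^+}g\quad\text{iff}\quad R_{\mathcal P^+}(r_M(f))\le R_{\mathcal P^+}(r_M(g)).$$

## 4 An axiomatic characterization of MWER

Here are the axioms of [5]. They range over all acts, all menus, and all $p\in(0,1)$. Acts compared by $\succeq_M$ belong to $M$.

**Axiom 1.** *(Transitivity)* If $f\succeq_M g$ and $g\succeq_M h$, then $f\succeq_M h$.

**Axiom 2.** *(Completeness)* $f\succeq_M g$ or $g\succeq_M f$.

**Axiom 3.** *(Nontriviality)* Some menu contains a strictly ranked pair.

**Axiom 4.** *(Monotonicity)* If $f(s)^*\succeq_{\{f(s)^*,g(s)^*\}}g(s)^*$ in every state $s$, then $f\succeq_M g$.

**Axiom 5.** *(Mixture Continuity)* If $f\succ_M g\succ_M h$, then there are mixtures $k=qf+(1-q)h$ and $k'=q'f+(1-q')h$, with $q,q'\in(0,1)$, such that $k\succ_{M\cup\{k\}}g$ and $g\succ_{M\cup\{k'\}}k'$.

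**Axiom 6.** *(Ambiguity Aversion)* If $f\sim_M g$ and $k=pf+(1-p)g$, then $k\succeq_{M\cup\{k\}}g$.

**Axiom 7.** *(Independence)* $f\succeq_M g$ iff $pf+(1-p)h\succeq_{pM+(1-p)h}pg+(1-p)h$.

**Axiom 8.** *(Menu independence for constant acts)* Two constant acts are ranked in the same way in all menus containing them.

We therefore drop the subscript for constant acts. Call $h$ *never strictly optimal relative to* $M$ if each state $s$ has some $f\in M$ with $f(s)^*\succeq h(s)^*$.

**Axiom 9.** *(INA)* If all members of $M'$ are never strictly optimal relative to $M$, then $\succeq_M$ and $\succeq_{M\cup M'}$ agree on $M$.

**Axiom 10.** *(Boundedness)* Each menu $M$ has a lottery $\bar l$ with $\bar l^*\succeq f(s)^*$ for all $f\in M$ and $s\in S$.

**Theorem 1** (Halpern and Leung [5]). *For every $U$ and $\mathcal P^+$, the orders $\succeq^U_{M,\mathcal P^+}$ satisfy Axioms 1–10. Conversely, if a family $\succeq_M$ satisfies Axioms 1–10, then there are $U$ and $\mathcal P^+$ such that $\succeq_M$ equals $\succeq^U_{M,\mathcal P^+}$ for all $M$. The utility is unique up to positive affine transformations. Moreover, $\mathcal P^+$ can be chosen maximal: if another weighted set representing the family gives $\Pr$ weight $\alpha'$, then $\mathcal P^+$ gives $\Pr$ weight at least $\alpha'$.*

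We use two standard results.

- **Von Neumann–Morgenstern** (see [3, Theorem 8.2]). Let $\succeq$ be a complete and transitive relation on $\Delta(Y)$. Suppose that mixing both sides of a comparison with a common lottery preserves the comparison, and that whenever $l\succ l'\succ l''$, some proper mixture of $l$ and $l''$ is strictly above $l'$ and another is strictly below it. Then $\succeq$ is represented by an expected utility, unique up to positive affine transformations.
- **Hahn–Banach.** If $\varphi:\mathbb R^S\to\mathbb R$ is sublinear and $x\in\mathbb R^S$, then there is a vector $v$ with $v\cdot z\le\varphi(z)$ for all $z$ and $v\cdot x=\varphi(x)$.

### 4.1 MWER satisfies the axioms

Let $R=R_{\mathcal P^+}$. For $x\ge0$ and $t>0$, we have $x+t\mathbf 1\ge(1+\varepsilon)x$ for some $\varepsilon>0$, so

$$R(x+t\mathbf 1)\ge\max\{(1+\varepsilon)R(x),\,t\}>R(x).$$

The regret vectors of $l^*$ and $(l')^*$ differ by $(u(l')-u(l))\mathbf 1$. Hence constant acts are ranked by $u$ in every menu. This gives Axioms 3 and 8, and also Axiom 4, since $R$ is monotone.

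Axioms 1 and 2 are immediate. Axioms 5 and 6 follow from $(*)$ and the continuity and convexity of $R$. The mixture in Axiom 7 multiplies all regret vectors by $p$, and the enlargement in Axiom 9 leaves them unchanged. For Axiom 10, take the best outcome of an ideal of $M$.

### 4.2 The axioms imply MWER

Assume the axioms. Axioms 1, 2, 5, 7, and 8, applied to finite menus of constant acts, give the hypotheses of the von Neumann–Morgenstern theorem. So constant acts are ranked by some expected utility $u$, which is nonconstant by Axioms 3 and 4. Choose its scale and origin so that $u(l_0)=0$ and $u(l_1)=-1$ for some lotteries $l_0,l_1$.

**Lemma 1.** *Let $f,g\in M$ and $f',g'\in M'$. If $r_{M'}(f')=c\,r_M(f)$ and $r_{M'}(g')=c\,r_M(g)$ for some $c>0$, then $f\succeq_M g$ iff $f'\succeq_{M'}g'$.*

*Proof.* Let $b,b'$ be ideals of $M,M'$, and choose $p\in(0,1)$ with $p=(1-p)c$. Put

$$K=pM+(1-p)b',\qquad K'=pb+(1-p)M'.$$

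Let $F,G\in K$ and $F',G'\in K'$ be the images of $f,g$ and $f',g'$. Both $K$ and $K'$ have the ideal $d=pb+(1-p)b'$, so every member of either is never strictly optimal relative to the other. By Axioms 7 and 9,

$$f\succeq_M g\iff F\succeq_{K\cup K'}G,\qquad f'\succeq_{M'}g'\iff F'\succeq_{K\cup K'}G'.$$

But
$$u(F)=u(d)-p\,r_M(f)=u(d)-(1-p)\,r_{M'}(f')=u(F'),$$
and likewise $u(G)=u(G')$. By Axiom 4, $F\sim F'$ and $G\sim G'$ in $K\cup K'$, so the two comparisons agree. $\square$

For $x\in[0,1]^S$, let $a_x(s)=x(s)l_1+(1-x(s))l_0$. Given $x_1,\dots,x_n\in\mathbb R_+^S$ and a small $\varepsilon>0$, the act $a_{\varepsilon x_i}$ has regret vector $\varepsilon x_i$ in the menu $\{a_0,a_{\varepsilon x_1},\dots,a_{\varepsilon x_n}\}$. Thus any finitely many vectors occur, up to a common scale, as regret vectors in one menu.

Define $x\succeq y$ to mean that $f\succeq_M g$, where $r_M(f)=\varepsilon x$ and $r_M(g)=\varepsilon y$ for some $\varepsilon>0$. By Lemma 1, the choice of $M,f,g,\varepsilon$ does not matter. In particular,

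$$f\succeq_M g\iff r_M(f)\succeq r_M(g).\tag{1}$$

This relation on $\mathbb R^S_+$ is invariant under positive scaling. Realizing the vectors concerned in one menu as above, we see that it is complete and transitive and has the following properties.

- **(a)** If $x\le y$, then $x\succeq y$, by Axiom 4. If $0\le t<t'$, then $t\mathbf 1\succ t'\mathbf 1$, since $u$ ranks constant acts.
- **(b)** If $x\succ y\succ z$, then some proper mixture of $x$ and $z$ is strictly better than $y$ and another is strictly worse, by Axiom 5 and $(*)$.
- **(c)** If $x\sim y$, then $px+(1-p)y\succeq y$, by Axiom 6 and $(*)$.

**Lemma 2.** *Each $x\in\mathbb R^S_+$ satisfies $x\sim N(x)\mathbf 1$ for a unique $N(x)\ge0$. We have $x\succeq y$ iff $N(x)\le N(y)$, and $N$ is monotone and sublinear.*

*Proof.* Let $c=\inf\{t\ge0:x\succeq t\mathbf 1\}$, which is finite by (a). Then

$$x\succ t\mathbf 1\ \text{ for } t>c,\qquad t\mathbf 1\succ x\ \text{ for } 0\le t<c.$$

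If $c\mathbf 1\succ x$, then (b) applied to $c\mathbf 1\succ x\succ(c+1)\mathbf 1$ contradicts the first statement. If $x\succ c\mathbf 1$, then $c>0$ by (a), and (b) applied to $0\succ x\succ c\mathbf 1$ contradicts the second. So $x\sim c\mathbf 1$. By (a), this determines $N(x)=c$ uniquely, $N$ is monotone, and $x\succeq y$ iff $N(x)\le N(y)$. Scale invariance makes $N$ positively homogeneous.

It remains to prove subadditivity. If $N(x)$ and $N(y)$ are positive, then $x/N(x)\sim\mathbf 1\sim y/N(y)$. Applying (c) with $p=N(x)/(N(x)+N(y))$ gives

$$\frac{x+y}{N(x)+N(y)}\succeq\mathbf 1,$$

that is, $N(x+y)\le N(x)+N(y)$.

In general, take $t>N(x)$. Since $x\succ t\mathbf 1\succ x+2t\mathbf 1$, property (b) gives $x'=x+\delta\mathbf 1$ with $\delta>0$ and $x'\succ t\mathbf 1$. Thus $0<N(x')<t$. For $t'>N(y)$, choose $y'$ in the same way. Then $N(x+y)\le N(x'+y')<t+t'$. Now let $t\downarrow N(x)$ and $t'\downarrow N(y)$. $\square$

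*Proof of the converse in Theorem 1.* Give each probability $\Pr$ on $S$ the weight

$$\alpha_{\Pr}=\max\{\alpha\ge0:\ \alpha\,(\Pr\cdot z)\le N(z)\text{ for all }z\in\mathbb R^S_+\}.\tag{2}$$

The set in (2) is closed and contains 0, and taking $z=\mathbf 1$ shows that it lies in $[0,1]$. Call the resulting assignment $\mathcal P^+$. By construction, $R_{\mathcal P^+}\le N$.

For the reverse inequality, fix $x\ge0$. Let $z^+$ denote the coordinatewise positive part of $z$. Since $N$ is monotone and sublinear, $z\mapsto N(z^+)$ is sublinear on $\mathbb R^S$. Hahn–Banach gives a vector $v$ with

$$v\cdot z\le N(z^+)\ \text{ for all }z,\qquad v\cdot x=N(x).$$

Taking $z=-\mathbf 1_{\{s\}}$ shows that $v(s)\ge0$. So $v=\alpha\Pr$ for some $\alpha\ge0$ and some probability $\Pr$, and $\alpha\le\alpha_{\Pr}$ by (2). Hence $N(x)\le\alpha_{\Pr}(\Pr\cdot x)$. This proves that $R_{\mathcal P^+}=N$, and the case $x=\mathbf 1$ shows that some weight equals 1. The representation now follows from (1) and Lemma 2.

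By Section 4.1, the utility in any MWER representation ranks the constant acts, so it is a positive affine transformation of $U$. Such a transformation only rescales regrets, so any other representation may be assumed to use $U$. Let $R'$ be the function determined by its weighted set. Realizing the indifference $x\sim N(x)\mathbf 1$ in a menu gives

$$R'(x)=R'(N(x)\mathbf 1)=N(x)\quad\text{for all }x\ge0.$$

Every weight that this set assigns therefore satisfies the constraint in (2), so $\mathcal P^+$ is maximal. $\square$

### 4.3 The role of the menus

The proof uses only finite menus, unions of menus, and mixtures of a menu with an act. So Theorem 1 also holds for any smaller collection of menus that contains the finite ones and is closed under these operations.

We could instead try to enlarge the collection. Although [5] defines regret by a maximum, its accompanying boundedness assumption mentions only a finite supremum. If we admit unattained suprema and leave the axioms unchanged, the converse is false.

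To see this, let $S$ and $Y$ each have two elements, so that acts are points of $[0,1]^2$. Rank the acts in a nonempty set by their first coordinate if the set attains its supremum in both states, and by their second coordinate otherwise. None of the changes of menu in Axioms 5, 6, 7, and 9 affects whether the suprema are attained. All ten axioms therefore hold, as they do for expected utility. Yet $(1/2,0)$ and $(0,1/2)$ are ranked oppositely in $[0,1]^2$ and $[0,1)^2$, although for every utility their regret vectors are the same in the two sets.

One adjustment suffices. In Axiom 9, call $h$ never strictly optimal relative to $M$ if, whenever $h(s)^*\succ l^*$, some $f\in M$ has $f(s)^*\succeq l^*$. Since $u(\Delta(Y))$ is an interval, this says that $u(h(s))\le\sup_{f\in M}u(f(s))$ for all $s$. It agrees with the original definition when the suprema are attained.

With this reading, Theorem 1 holds for all nonempty sets of acts bounded as in Axiom 10, with regret defined by suprema. Indeed, that bound puts each supremum in the interval $u(\Delta(Y))$, so ideals still exist. The adjusted Axiom 9 applies to $K$ and $K'$ in Lemma 1, and the rest of the proof is unchanged.

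## 5 Characterizing MWER with Likelihood Updating

The dynamic theorem of [5] follows from Theorem 1 by the calculation given there, which we include for completeness.

Write $R=R_{\mathcal P^+}$, and suppose that $R(\mathbf 1_E)>0$. *Likelihood updating* replaces each $\Pr$ with $\Pr(E)>0$ by $\Pr(\cdot\mid E)$, with weight $\alpha_{\Pr}\Pr(E)/R(\mathbf 1_E)$. If several measures have the same conditional, we take the supremum of their new weights. Call the result $\mathcal P^+\mid E$. Its weights have supremum 1, which is all the normalization that Section 4.1 uses.

Let $fEh$ equal $f$ on $E$ and $h$ elsewhere, and let $MEh=\{fEh:f\in M\}$. An event $E$ is *null* if $fEg\sim_M g$ whenever both acts are in $M$. The agent now has orders $\succeq_{E,M}$, where $\succeq_{S,M}$ is $\succeq_M$.

**MDC.** If $E$ is not null, then $f\succeq_{E,M}g$ iff $fEh\succeq_{MEh}gEh$ for some $h\in M$.

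**Theorem 2** (Halpern and Leung [5]). *The orders $\succeq^U_{M,\mathcal P^+\mid E}$, for $R(\mathbf 1_E)>0$, satisfy Axioms 1–10 and MDC. Conversely, any family $\succeq_{E,M}$ satisfying Axioms 1–10 and MDC has this form on non-null events, with $U$ unique up to positive affine transformations and $\mathcal P^+$ maximal.*

*Proof.* In either direction, $\succeq_M$ is represented by some $U$ and $\mathcal P^+$; for the converse we take those supplied by Theorem 1. If $R(\mathbf 1_E)=0$, then every measure of positive weight vanishes on $E$, so $E$ is null. If $R(\mathbf 1_E)>0$, then $l_0^*\succ l_1^*El_0^*$ in the menu consisting of these two acts, where $u(l_0)>u(l_1)$. So $E$ is not null.

In the latter case, $r_{MEh}(fEh)$ equals $r_M(f)$ on $E$ and vanishes elsewhere. Hence, for every $h$,

$$R\big(r_{MEh}(fEh)\big)=R(\mathbf 1_E)\,R_{\mathcal P^+\mid E}\big(r_M(f)\big).$$

Thus MDC holds exactly when $\succeq_{E,M}$ equals $\succeq^U_{M,\mathcal P^+\mid E}$ for all non-null $E$. The remaining claims follow from Theorem 1 and Section 4.1. $\square$

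## 6 Conclusion

The characterization of MWER comes down to two facts. Independence and INA turn a family of menu-dependent orders into one scale-invariant order on regret vectors. Continuity and ambiguity aversion make its certainty equivalent sublinear. A weighted probability is then just a nonnegative linear function lying below that certainty equivalent, and its weight is its total mass.
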